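\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}

\title{A SHORT PROOF OF THE KIRCHHEIM--KRISTENSEN CONVEXITY THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirchheim and Kristensen proved that a positively $1$--homogeneous function on an open convex cone, if convex along a spanning cone of directions, is convex at every point of its domain that lies in the cone of directions. We give a short and self--contained proof of the full theorem. The function is lowered, one direction at a time, until it is linear. Only convexity in one real variable is used. Since continuity plays no part, the result extends to arbitrary real vector spaces.
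\end{abstract}

\section{Introduction and Statement of Results}

An $\mathrm{L}^1$ estimate between derivatives of a mapping amounts to a quasiconvexity inequality for a positively $1$--homogeneous integrand. Because quasiconvexity implies rank one convexity (see \cite{Dac}), any structure forced on positively $1$--homogeneous rank one convex functions limits the estimates that can hold. Such functions need not be convex \cite{Sv,Mu}. Kirchheim and Kristensen \cite{KK11,KK16} discovered that they are nevertheless convex at all matrices of rank at most one, and deduced this from an abstract theorem on directional convexity. The purpose of this note is to give a simpler proof of that theorem.

The statement needs some terminology. Let $\mV$ be a real vector space. A \emph{cone of directions} is a set $\mD\subset\mV$ that spans $\mV$ and contains all real multiples of its elements. A \emph{convex cone} is a set $\mC\subset\mV$ that is closed under addition and under multiplication by positive numbers. A function $f\colon\mC\to\R$ is \emph{$\mD$--convex} if
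\begin{equation}\label{Dconv}
f\bigl((1-\lambda)y+\lambda z\bigr)\leq(1-\lambda)f(y)+\lambda f(z)
\end{equation}
whenever $y,z\in\mC$, $y-z\in\mD$ and $0<\lambda<1$. It is \emph{positively $1$--homogeneous} if $f(ty)=tf(y)$ for all $y\in\mC$ and $t>0$.

\begin{theorem}[{\cite[Theorem 1.1]{KK16}}]\label{main}
Suppose that $\mV$ is finite dimensional, that $\mD$ is a cone of directions and that $\mC$ is an open convex cone in $\mV$. Let $f\colon\mC\to\R$ be $\mD$--convex and positively $1$--homogeneous, and let $x_0\in\mC\cap\mD$. Then there is a linear function $\ell\colon\mV\to\R$ with
$$
\ell(x_0)=f(x_0)\qquad\mbox{and}\qquad \ell\leq f\ \mbox{ on }\mC .
$$
\end{theorem}

Thus $f(y)\geq f(x_0)+\ell(y-x_0)$ on $\mC$, which is what convexity at $x_0$ means. Taking $\mC=\mV=\R^{N\times n}$, and for $\mD$ the matrices of rank at most one, gives the result mentioned above.

\begin{corollary}[{\cite[Corollary 1.2]{KK16}}]
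If $f\colon\R^{N\times n}\to\R$ is rank one convex and positively $1$--homogeneous, then it has a supporting linear function at every matrix of rank at most one.
\end{corollary}

In \cite{KK16} the theorem is used to generalize Ornstein's $\mathrm{L}^1$ non--inequality \cite{Or}, to construct $\mD$--convex functions whose Hessians are not measures, and to simplify the characterization of BV gradient Young measures. Its proof there has four parts:
\begin{itemize}
\item a local Lipschitz estimate for $\mD$--convex functions (Lemma 2.3);
\item an inequality involving the recession function (Lemma 2.5);
\item the construction of a supporting ``$\mD$--subcone'' (Lemma 3.2);
\item an induction on the dimension, in which a linear minorant is found on a hyperplane and then extended, with a separate argument for each side of the hyperplane (Proposition 3.3).
\end{itemize}

Other proofs are known in special cases. Kazaniecki, Stolyarov and Wojciechowski \cite[Theorem 4]{KSW} independently treated even functions on $\mC=\mV$ at $x_0=0$. They use the continuity of separately convex functions and an induction on the dimension. For even functions of $2\times2$ matrices, Faraco and Guerra \cite{FG} obtained convexity at $0$ from a laminate supported on three points. Cassese \cite{Ca} has used martingales to prove Ornstein's non--inequality for a class of operators. None of these arguments gives Theorem \ref{main} in full.

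Our proof rests on one operation. For $e\in\mC\cap\mD$ put
\begin{equation}\label{T}
T_ef(y)=\lim_{t\to\infty}\bigl(f(y+te)-tf(e)\bigr)\qquad(y\in\mV).
\end{equation}
The expression under the limit is convex in $t$ and bounded above for large $t$, so it is nonincreasing. Hence $T_ef$ lies below $f$. It is again $\mD$--convex and homogeneous, and it is visibly affine in the direction $e$. Applying the operation along a spanning set of directions therefore produces $\ell$. There is no Lipschitz estimate, no recession function, and no passage to a hyperplane, so nothing has to be extended afterwards.

The ingredients have precedents. The function $T_ef$ is the one--sided directional derivative of $f$ at $e$, and it is the $\mD$--subcone constructed in \cite[Lemma 3.2]{KK16}. The simplification comes from using it as a minorant of $f$ on the whole cone that has gained a direction of linearity. For \emph{convex} functions, iterating directional derivatives in this way is the proof of the max formula given by Borwein and Lewis \cite[Section 3.1]{BL}; compare also Nesterov's lexicographic derivatives \cite{Ne}. What we observe is that this scheme needs convexity only along the directions in which one differentiates, together with a one--sided bound at the base point.

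Section \ref{prelim} contains two elementary lemmas, and Section \ref{proof} the proof of Theorem \ref{main}. No outside results are used in them. In Section \ref{general} we remove the assumption that $\mV$ is finite dimensional.

\section{Preliminaries}\label{prelim}

Let $\mV$, $\mD$ and $\mC$ be as in Theorem \ref{main}. Note that every vector in $\mV$ is a finite sum of elements of $\mD$. The first lemma is the usual comparison of a separately convex function with its values at the vertices of a cube.

\begin{lemma}\label{upper}
Let $f\colon\mC\to\R$ be $\mD$--convex, $x\in\mC$ and $y\in\mV$. Then there are $r>0$ and $K\geq0$ such that $x+sy\in\mC$ and
$$
f(x+sy)-f(x)\leq Ks\qquad\mbox{for }0\leq s\leq r .
$$
\end{lemma}

\begin{proof}
Write $y=d_1+\dots+d_m$ with $d_i\in\mD$. As $\mC$ is open, for small $r>0$ the function
$$
u(\sigma_1,\dots,\sigma_m)=f\bigl(x+r\sigma_1d_1+\dots+r\sigma_md_m\bigr)-f(x)
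$$
is defined on $[0,1]^m$. It is convex in each variable and $u(0)=0$. Let $M\geq0$ be its largest value on $\{0,1\}^m$, and write $|v|=v_1+\dots+v_m$. Using convexity in one variable after another, we get for $\sigma\in[0,1]$
$$
u(\sigma,\dots,\sigma)\leq\sum_{v\in\{0,1\}^m}\sigma^{|v|}(1-\sigma)^{m-|v|}u(v)
\leq\bigl(1-(1-\sigma)^m\bigr)M\leq mM\sigma .
$$
Take $\sigma=s/r$ and $K=mM/r$.
\end{proof}

The second lemma is also standard; compare \cite[Lemma 2.2]{KK16} and the proof of \cite[Theorem 4]{KSW}.

\begin{lemma}\label{finite}
If $g\colon\mV\to[-\infty,\infty)$ satisfies the $\mD$--convexity inequality \eqref{Dconv} on $\mV$ and $g(0)=0$, then $g$ is real--valued.
\end{lemma}

\begin{proof}
If $g(y)=-\infty$ and $d\in\mD$, then $g(y+d)\leq\frac12g(y)+\frac12g(y+2d)=-\infty$. Since $-y$ is a finite sum of elements of $\mD$, repeating this would give $g(0)=-\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

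\begin{lemma}\label{lower}
Let $f\colon\mC\to\R$ be $\mD$--convex and positively $1$--homogeneous, and let $e\in\mC\cap\mD$. Then \eqref{T} defines a $\mD$--convex and positively $1$--homogeneous function $T_ef\colon\mV\to\R$. It satisfies $T_ef\leq f$ on $\mC$ and
\begin{equation}\label{affine}
T_ef(y+se)=T_ef(y)+sf(e)\qquad(y\in\mV,\ s\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\mV$. Since $e\in\mD$, the function $\varphi(t)=f(y+te)-tf(e)$ is convex on the interval $\{t\in\R:\,y+te\in\mC\}$. By Lemma \ref{upper} with $x=e$ and by homogeneity, this interval contains every $t\geq1/r$, and for such $t$
$$
\varphi(t)=t\bigl(f(e+y/t)-f(e)\bigr)\leq K .
$$
A convex function that increases between two points tends to $+\infty$ as $t\to\infty$. So $\varphi$ is nonincreasing on its whole interval. Consequently the limit $T_ef(y)$ exists in $[-\infty,\infty)$, and for $y\in\mC$ it is at most $\varphi(0)=f(y)$.

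Replacing $t$ by $t+s$ in \eqref{T} gives \eqref{affine}. Replacing $t$ by $\lambda t$ gives $T_ef(\lambda y)=\lambda T_ef(y)$ for $\lambda>0$. If $y-z\in\mD$, then \eqref{Dconv} applies to the points $y+te$ and $z+te$ for all large $t$, and in the limit we obtain \eqref{Dconv} for $T_ef$. Finally $T_ef(0)=0$, so $T_ef$ is real--valued by Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $e_1,\dots,e_n\in\mD$ that span $\mV$, with $e_1=x_0$. They need not be independent, so $x_0=0$ is allowed. Define
$$
f_0=f,\qquad f_k=T_{e_k}f_{k-1},\qquad a_k=f_{k-1}(e_k)\qquad(1\leq k\leq n),
$$
where Lemma \ref{lower} is applied on the cone $\mC$ for $k=1$ and on the cone $\mV$ for $k\geq2$. Then $\ell=f_n$ satisfies $\ell\leq f_{n-1}\leq\dots\leq f_0=f$ on $\mC$.

By \eqref{affine}, the identity
$$
g(y+se_k)=g(y)+sa_k\qquad(y\in\mV,\ s\in\R)
$$
holds for $g=f_k$. It passes from $g$ to $T_eg$: replace $y$ by $y+te$, subtract $tg(e)$ and let $t\to\infty$. Hence it holds for $g=\ell$ and every $k$. As $\ell(0)=0$, it follows that
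$$
\ell(s_1e_1+\dots+s_ne_n)=s_1a_1+\dots+s_na_n\qquad(s_1,\dots,s_n\in\R).
$$
So $\ell$ is linear and $\ell(x_0)=a_1=f(x_0)$.
\end{proof}

\begin{remark}
The proof gives a formula for the supporting function, namely $\ell=T_{e_n}\cdots T_{e_1}f$. Since $e_2$ may be any $d\in\mD$, we can also arrange that $\ell(d)=T_{x_0}f(d)$, the one--sided derivative of $f$ at $x_0$ in the direction $d$. No supporting linear function at $x_0$ can take a larger value at $d$. Thus the max formula of convex analysis holds at $x_0$ in every direction of $\mD$.
\end{remark}

\section{Arbitrary Vector Spaces}\label{general}

The three lemmas use neither a norm nor the dimension of $\mV$. To pass to infinite dimensions it is enough to replace the finite iteration by the choice of a minimal element. This device comes from the proof of the Hahn--Banach theorem by minimal sublinear functionals; see for instance \cite[Section 1]{Si}. A convex set is called \emph{algebraically open} if it meets every line in an open, possibly empty, interval.

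\begin{theorem}\label{infinite}
Theorem \ref{main} holds in every real vector space $\mV$, for every cone of directions $\mD$ and every algebraically open convex cone $\mC$.
\end{theorem}

\begin{proof}
Openness was used only to find $r$ in Lemma \ref{upper}. Now choose $r>0$ with $x+mrd_i\in\mC$ for all $i$. For $\sigma\in[0,1]^m$ the point $x+r\sum_i\sigma_id_i$ is the average of the points $x+mr\sigma_id_i\in\mC$, so it lies in $\mC$. Hence Lemmas \ref{upper}, \ref{finite} and \ref{lower} remain valid.

Let $\mathcal{G}$ be the set of all $\mD$--convex and positively $1$--homogeneous functions $g\colon\mV\to\R$ with $g\leq T_{x_0}f$, ordered pointwise. It contains $T_{x_0}f$. The infimum of a nonempty chain in $\mathcal{G}$ is positively $1$--homogeneous, satisfies \eqref{Dconv} and vanishes at $0$, so it belongs to $\mathcal{G}$ by Lemma \ref{finite}. By Zorn's lemma $\mathcal{G}$ has a minimal element $\ell$.

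For each $e\in\mD$, Lemma \ref{lower} gives $T_e\ell\in\mathcal{G}$ and $T_e\ell\leq\ell$, whence $T_e\ell=\ell$. By \eqref{affine} we then have $\ell(y+se)=\ell(y)+s\ell(e)$ for all $y\in\mV$ and $s\in\R$. Since $\mD$ spans $\mV$, the function $\ell$ is linear. Finally, $\ell\leq T_{x_0}f\leq f$ on $\mC$, and $\ell(\pm x_0)\leq T_{x_0}f(\pm x_0)=\pm f(x_0)$ forces $\ell(x_0)=f(x_0)$.
\end{proof}

For $\mD=\mC=\mV$ this is the Hahn--Banach theorem, in the form that a sublinear functional has a supporting linear function at every point.

\begin{thebibliography}{99}

\bibitem{BL} J.~M.~Borwein and A.~S.~Lewis, \emph{Convex Analysis and Nonlinear Optimization}, 2nd ed., Springer, 2006.

\bibitem{Ca} G.~Cassese, Martingales, laminates and minimal Korn inequalities, arXiv:2512.02784.

\bibitem{Dac} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{FG} D.~Faraco and A.~Guerra, Remarks on Ornstein's non-inequality in $\R^{2\times2}$, arXiv:2006.09060.

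\bibitem{KSW} K.~Kazaniecki, D.~M.~Stolyarov and M.~Wojciechowski, Anisotropic Ornstein noninequalities, \emph{Anal. PDE} 10 (2017), 351--366. Statements are numbered as in arXiv:1505.05416.

\bibitem{KK11} B.~Kirchheim and J.~Kristensen, Automatic convexity of rank-1 convex functions, \emph{C. R. Acad. Sci. Paris, Ser. I} 349 (2011), 407--409.

\bibitem{KK16} B.~Kirchheim and J.~Kristensen, On rank one convex functions that are homogeneous of degree one, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 527--558. Statements are numbered as in arXiv:1505.04654.

\bibitem{Mu} S.~M\"uller, On quasiconvex functions which are homogeneous of degree 1, \emph{Indiana Univ. Math. J.} 41 (1992), 295--301.

\bibitem{Ne} Yu.~Nesterov, Lexicographic differentiation of nonsmooth functions, \emph{Math. Program.} 104 (2005), 669--700.

\bibitem{Or} D.~Ornstein, A non-inequality for differential operators in the $L_1$ norm, \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.

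\bibitem{Si} S.~Simons, \emph{From Hahn--Banach to Monotonicity}, 2nd ed., Lecture Notes in Math. 1693, Springer, 2008.

\bibitem{Sv} V.~\v{S}ver\'ak, Quasiconvex functions with subquadratic growth, \emph{Proc. Roy. Soc. London Ser. A} 433 (1991), 723--725.

\end{thebibliography}

\end{document}
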